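\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}

\title[Ideal growth in Lie rings of maximal class]{Ideal growth in the Lie rings of maximal class is not uniform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M_c$ be the nilpotent Lie ring of class $c$ with basis $z,x_1,\dots,x_c$ and relations $[z,x_i]=x_{i+1}$. Its local ideal zeta functions are known for $c\le 4$, and in each of these cases they are given by one rational function in $p$ and $p^{-s}$. We prove that, for all sufficiently large $c$, no finite set of rational functions suffices. Moreover, no finite set of varieties accounts for the dependence on $p$ for all $c$. The same holds for the normal subgroup zeta functions of the class-$c$ quotients of $\Z\wr\Z$, and for amalgams of the rings $M_c$. The obstruction is an explicit sequence of curves, which we detect by localizing to the one-dimensional orbits of a torus.
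\end{abstract}

\maketitle

\section{Introduction}

\subsection{Lie rings of maximal class}
All Lie rings in this paper are free of finite rank over $\Z$. For a Lie ring $L$ and a prime $p$, let $a^\triangleleft_{p^h}(L)$ be the number of ideals of index $p^h$ in $L\otimes\Z_p$. The local ideal zeta function
\[ \zeta^\triangleleft_{L,p}(s)=\sum_{h\ge0}a^\triangleleft_{p^h}(L)\,p^{-hs} \]
is rational in $p^{-s}$, by a theorem of Grunewald, Segal, and Smith~\cite{GSS}. How it varies with $p$ is one of the basic questions of the subject. We call $\zeta^\triangleleft_L$ \emph{finitely uniform} if there are $W_1,\dots,W_r\in\Q(X,Y)$ such that each $\zeta^\triangleleft_{L,p}(s)$ equals $W_i(p,p^{-s})$ for some $i$.

The standard test family in unbounded nilpotency class consists of the Lie rings of maximal class
\[ M_c=\spn{z,x_1,\dots,x_c}_\Z,\qquad [z,x_i]=x_{i+1}\quad(1\le i<c), \]
in which all brackets of basis elements not determined by these relations vanish. Thus $M_2$ is the Heisenberg Lie ring. With $t=p^{-s}$, we have
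\begin{align*}
\zeta^\triangleleft_{M_2,p}(s)&=\frac1{(1-t)(1-pt)(1-p^2t^3)},\\
\zeta^\triangleleft_{M_3,p}(s)&=\frac{1-p^2t^5}{(1-t)(1-pt)(1-p^2t^3)(1-p^2t^4)(1-p^3t^5)} .
\end{align*}
A single, much longer, rational function is also known for $M_4$; see~\cite[Chapter~2]{dSW}. No formula is known for $c\ge5$. Indeed, Bauer and Schein~\cite[\S1.1]{BS} point out the absence of any explicit ideal zeta function in class at least five. The presentation of $M_c$ has no parameters and displays no geometry, so one might hope for a combinatorial formula valid for all $c$. Our main result rules this out.

\begin{thm}\label{thm:main}
There exists $c_0$ such that $\zeta^\triangleleft_{M_c}$ is not finitely uniform for any $c\ge c_0$. More precisely, for each $c\ge c_0$ there is $h<3c$ such that no finite set of rational functions of $p$ gives $a^\triangleleft_{p^h}(M_c)$ for almost all primes $p$.
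\end{thm}

In particular, $a^\triangleleft_{p^h}(M_c)$ is not polynomial on residue classes. By work of du Sautoy and Grunewald~\cite{dSG}, for every $L$ there are varieties $V_i$ over $\Q$ and $W_i\in\Q(X,Y)$ such that
\begin{equation}\label{equ:denef}
\zeta^\triangleleft_{L,p}(s)=\sum_{i=1}^r|V_i(\F_p)|\,W_i(p,p^{-s})
\end{equation}
for almost all $p$. For the rings $M_c$, ever more varieties are needed.

\begin{thm}\label{thm:varieties}
Let $V_1,\dots,V_r$ be varieties over $\Q$. If $c$ is sufficiently large, then there are no $W_1,\dots,W_r\in\Q(X,Y)$ such that~\eqref{equ:denef} holds for $L=M_c$ and almost all $p$.
\end{thm}

\begin{rem}\label{rem:curves}
The varieties responsible are explicit. Let $\Gamma_j$ be the quotient by $S_3$ of the plane curve
\[ \sum_{i_1+i_2+i_3=j-2}y_1^{i_1}y_2^{i_2}y_3^{i_3}=0 . \]
We show that, with finitely many exceptions, each irreducible Galois representation occurring in some $H^1(\Gamma_j)$ contributes to $\zeta^\triangleleft_{M_c}$ for all large $c$. We do not determine the exceptions, and so the proof yields no numerical value of $c_0$. The first curve of positive genus, $\Gamma_8$, already appears among the ideals of index $p^{31}$ in $M_9$, but we do not prove that it survives in the total count.
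\end{rem}

\subsection{Counting normal subgroups}
Let $G$ be a finitely generated torsion-free nilpotent group, and let $L$ be a Lie ring spanning its rational Mal'cev Lie algebra. For almost all $p$, the normal subgroups of $p$-power index in $G$ are enumerated by $\zeta^\triangleleft_{L,p}$; see~\cite[Theorem~4.1]{GSS}. The ring $M_c$ corresponds in this way to $\Z^c\rtimes\Z$, where the generator of $\Z$ acts by one unipotent Jordan block. This group is the largest quotient of class $c$ of the wreath product $\Z\wr\Z$.

\begin{cor}
For all sufficiently large $c$, the normal subgroup zeta function of $(\Z\wr\Z)/\gamma_{c+1}(\Z\wr\Z)$ is not finitely uniform.
\end{cor}

\subsection{Comparison with related zeta functions}
The first nilpotent group whose zeta functions are not finitely uniform was found by du Sautoy~\cite{dS01}. It has class two, and an elliptic curve is written into its presentation. Recently du Sautoy and Lee~\cite{dSL1,dSL2} announced, on the basis of machine-assisted calculations, that the normal zeta function of the free nilpotent group of class eight on two generators is not finitely uniform. Non-uniformity has no reason to pass from a group to its quotients, and we know of no earlier example that is abelian-by-cyclic.

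Several results point in the other direction. The submodules of $\Z_p^c$ invariant under a nilpotent Jordan block are enumerated by a uniform product formula, due to Rossmann~\cite{Rossmann}. Voll~\cite{Voll} proved local functional equations for $\zeta^\triangleleft_{M_c}$, confirming a conjecture of du Sautoy and Woodward. Bauer and Schein~\cite[Theorem~1.2]{BS} showed that one finite list of point counts describes all the amalgamated powers of a ring of class two. Theorem~\ref{thm:varieties} shows that the family $(M_c)$ has no such description.

The difficulty in our proofs is not to find a curve among the ideals, but to show that it does not cancel against the remaining ideals of the same index. For this we study the multiplicity of a Galois representation to first order at $p=1$. Specialization at $p=1$ underlies Evseev's reduced zeta functions~\cite{Evseev}, and it sees only the fixed points of a torus. The first derivative sees the one-dimensional orbits. In our setting these orbits make up the edges of the $T$-graph of the Hilbert scheme of the plane~\cite{HM}. Roots of unity and Schur polynomials were observed in the geometry of these edges in~\cite{MS,Sil}.

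\subsection{Amalgams}
We prove a more general statement. For a partition $\lambda=(\lambda_1,\dots,\lambda_m)$, put
\[ L_\lambda=\Z z\oplus V,\qquad V=\bigoplus_{i=1}^m\Z[x]/(x^{\lambda_i}), \]
where $V$ is abelian and $[z,v]=xv$ for $v\in V$. This is the amalgam of $M_{\lambda_1},\dots,M_{\lambda_m}$ along $z$ considered in~\cite{dSW,Voll}. Every nilpotent Lie algebra over $\Q$ with an abelian ideal of codimension one has the form $L_\lambda\otimes\Q$.

\begin{thm}\label{thm:amalgam}
Let $b\ge0$, and let $V_1,\dots,V_r$ be varieties over $\Q$. There exists $c_0$ such that the following holds.

Let $\lambda$ be a partition with a part larger than $b$, let $c$ be its smallest such part, and suppose that $c\ge c_0$. Then there is $h<3c$ such that, on the complement of any finite set of primes, the function $p\mapsto a^\triangleleft_{p^h}(L_\lambda)$ is neither given by finitely many rational functions of $p$, nor a $\Q(p)$-linear combination of the functions $|V_i(\F_p)|$.
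\end{thm}

Theorems~\ref{thm:main} and~\ref{thm:varieties} follow on taking $b=0$ and $\lambda=(c)$ and comparing coefficients of $p^{-hs}$. The theorem also covers $M_c\times\Z^m$, with a bound on $c$ that is independent of $m$. More generally, we have the following.

\begin{cor}
For every $g$ there is $c(g)$ such that $\zeta^\triangleleft_{L_\lambda}$ is not finitely uniform whenever $\lambda$ has at most $g$ distinct parts and its largest part exceeds $c(g)$.
\end{cor}

\begin{proof}
Put $b_0=0$, and let $b_{i+1}>b_i$ be a bound $c_0$ for $b=b_i$. If the largest part of $\lambda$ exceeds $b_g$, then one of the intervals $(b_i,b_{i+1}]$ with $i<g$ contains no part. Apply Theorem~\ref{thm:amalgam} with $b=b_i$.
\end{proof}

\subsection{Structure of the paper}
Section~\ref{sec:prelim} introduces an invariant $\sigma$ that obstructs finite uniformity, the curves $\Gamma_j$, and a parametrization of graded ideals by matrices. Section~\ref{sec:box} is the core of the paper. It determines the sign of $\sigma$ on varieties of ideals of $\F_p[x,y]/(x^n,y^e)$, in a range of colengths extending almost to $3n$. In Section~\ref{sec:proof} we express $\zeta^\triangleleft_{L_\lambda}$ in terms of these varieties and prove Theorem~\ref{thm:amalgam}.

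\section{Preliminaries}\label{sec:prelim}

\subsection{A non-uniformity criterion}
Consider the continuous finite-dimensional $\overline{\Q}_2$-representations of $\mathrm{Gal}(\overline\Q/\Q)$ that are unramified at almost all primes. Taking traces of geometric Frobenius elements attaches to each of them a function of $p$. Let $\cK$ be the ring of differences of such functions, where two functions are identified if they agree at almost all primes. By the Chebotarev density theorem, the irreducible representations form a $\Z$-basis of $\cK$. The function $p$ corresponds to $\overline\Q_2(-1)$. For a variety $X$ over $\Q$, or a constructible subset of one, the function $[X]\colon p\mapsto|X(\F_p)|$ lies in $\cK$ by the Grothendieck--Lefschetz trace formula; see~\cite{SerreN}.

Let $\rho$ be an irreducible constituent of $H^1$ of a smooth projective curve over $\Q$. For $F\in\cK$, let $n_j$ be the multiplicity of the Tate twist $\rho(-j)$ in $F$, and define
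\[ m_\rho(F)=\sum_j n_jp^j\in\Z[p^{\pm1}],\qquad \sigma(F)=\frac{d}{dp}\,m_\rho(F)\Big|_{p=1}. \]
We abbreviate $\sigma([X])$ to $\sigma(X)$. The map $m_\rho$ is $\Z[p^{\pm1}]$-linear. We call $F$ \emph{negligible} if $m_\rho(F)=0$. Since $\rho$ has weight one, Laurent polynomials in $p$ and classes of finite schemes are negligible. For the same reason, any given $F$ is negligible for all but finitely many $\rho$.

\begin{lem}\label{lem:criterion}
Suppose that $F\in\cK$ is not negligible. Then $F$ is not a $\Q(p)$-linear combination of negligible functions, and no finite set of rational functions of $p$ gives $F(p)$ for almost all $p$.
\end{lem}

\begin{proof}
For the first claim, clear denominators and apply $m_\rho$. For the second, suppose that $F(p)\in\{P_1(p)/Q(p),\dots,P_r(p)/Q(p)\}$ for almost all $p$, where $P_i,Q\in\Z[X]$ and $Q\neq0$. Let $\mathbf G$ be the Zariski closure of the image of the Galois group in the direct sum of $\rho$, $\overline\Q_2(-1)$, and the constituents of $F$. The functions $F$ and $p$ are the values at Frobenius elements of a virtual character $\tau$ and a one-dimensional character $\chi$ of $\mathbf G$.

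By Chebotarev's theorem, $\prod_i(Q(\chi)\tau-P_i(\chi))$ vanishes on $\mathbf G$. Hence $Q(\chi)\tau$ is a polynomial in $\chi$ on each connected component. It is therefore a linear combination of matrix coefficients of Tate twists of representations with finite image. These have even weight, so none is a twist of $\rho$. Linear independence of matrix coefficients gives $Q(p)m_\rho(F)=0$, a contradiction.
\end{proof}

\subsection{A localization result}
\begin{lem}\label{lem:local}
Let a split torus $T$ act diagonally on a projective space over $\Q$, and let $X$ be a $T$-stable constructible subset with $X^T$ finite. Then $[X]-[X^T]\in(p-1)\cK$, and
\[ \sigma(X)=\sum_{T'}\sigma(X^{T'}), \]
where $T'$ runs over the subtori of codimension one. Moreover, $\sigma(P\cdot[X])=P(1)\sigma(X)$ for all $P\in\Z[p^{\pm1}]$. If $\dim X\le1$, then $[X]$ is negligible.
\end{lem}

\begin{proof}
Stratify the projective space by the set of non-zero coordinates. Each stratum is a split torus, on which $T$ acts through a subtorus, and this subtorus has a complement. So $X$ is a disjoint union of pieces $\Gm^d\times X'$, where $d$ is the dimension of the orbits. The pieces with $d=0$ make up the finite set $X^T$. Those with $d\ge2$ have classes in $(p-1)^2\cK$, on which $\sigma$ vanishes. Each piece with $d=1$ lies in exactly one $X^{T'}$. This proves the first two claims. It also shows that $m_\rho([X])$ vanishes at $p=1$, which gives the third. If $\dim X\le1$, then every $X'$ is finite.
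\end{proof}

We shall often use Lemma~\ref{lem:local} to discard powers of $p$ when computing $\sigma$.

\subsection{A family of curves}
For $j\ge3$, let $Y_j\subset\mathbb A^3$ be the variety of monic cubic polynomials $f(y)$ such that $y^j$ is congruent modulo $f$ to a polynomial of degree at most one. If $f$ has roots $y_1,y_2,y_3$, then the coefficient of $y^2$ in the remainder of $y^j$ is the divided difference of $y^j$ at $y_1,y_2,y_3$. This is the complete symmetric polynomial $h_{j-2}(y_1,y_2,y_3)$. Let $D_j\subset\mathbb P^2$ be the curve $h_{j-2}=0$, so that $\Gamma_j=D_j/S_3$. Let $\cR$ be the set of irreducible constituents of all the $H^1(\Gamma_j)$.

\begin{lem}\label{lem:curves}
The curve $D_j$ is smooth in every characteristic not dividing $j(j-1)$. The set $\cR$ is infinite, and $-\sigma(Y_j)$ is the multiplicity of $\rho$ in $H^1(\Gamma_j)$.
\end{lem}

\begin{proof}
At a point of $D_j$, the polynomial $f=\prod(y-y_i)$ divides some $g=y^j-\alpha y-\beta$. The derivative of $h_{j-2}$ with respect to $y_i$ is the divided difference of $g$ at $y_1,y_2,y_3,y_i$, which equals $(g/f)(y_i)$. At a singular point, every root of $f$ is therefore a root of $g/f$, and so $f$ divides $g'$. Then $f$ divides $jg-yg'=(1-j)\alpha y-j\beta$. This forces $\alpha=\beta=0$ and $y_1=y_2=y_3=0$, which is impossible.

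Scaling the roots defines an action of $\Gm$ on $Y_j\setminus\{y^3\}$ with quotient $\Gamma_j$. Each fibre over an $\F_p$-point is a torsor under $\Gm$ modulo a finite subgroup, so it has $p-1$ rational points. Hence $[Y_j]=1+(p-1)[\Gamma_j]$, and the formula for $\sigma(Y_j)$ follows.

The $S_3$-invariant regular differentials on $D_j$ correspond to the alternating forms of degree $j-5$. So the genus $g_j$ of $\Gamma_j$ is the dimension of the space of symmetric forms of degree $j-8$, and it tends to infinity.

We finish with a standard argument; cf.~\cite{SerreR}. For $j\equiv2\pmod 5$, the curve $D_j$ has good reduction at $5$, and $H^1(\Gamma_j)$ is the cohomology of the quotient of the reduction by $S_3$. If $\cR$ were finite, then the Frobenius eigenvalues $\omega$ of all these quotient curves would lie in one finite set. Choose $m\geq1$ such that $\mathrm{Re}\,\omega^m\ge5^{m/2}/2$ for all of them. The $j$-th curve then has at most $5^m+1-g_j5^{m/2}$ points over $\F_{5^m}$, and this is negative for large $j$.
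\end{proof}

\subsection{A combinatorial lemma}
Put $k=\F_p$ and $R=k[[x,y]]$. We identify the ideals of finite colength in $R$ with the ideals of $k[x,y]$ that contain a power of $(x,y)$. For such an ideal $J$, the \emph{type} is the partition $\nu=(\nu_0\ge\nu_1\ge\cdots)$ with $R/J\cong\bigoplus_jk[x]/(x^{\nu_j})$ as $k[x]$-modules. The \emph{rows} of $J$ are the numbers
\[ b_j=\dim y^j(R/J)/y^{j+1}(R/J)\qquad(j\ge0). \]
They are non-increasing, and they encode the $k[y]$-module structure of $R/J$. Set $a(J)=\dim R/(J+(x))$. This is the number of non-zero parts of $\nu$, and it is the analogue of $b_0$ with $x$ and $y$ interchanged. Note that $x^n\in J$ if and only if $\nu_0\le n$.

Let $\kappa>0$ be a rational number with denominator $d$. An ideal is \emph{$\kappa$-graded} if it is homogeneous for $\deg x=1$ and $\deg y=\kappa$. Given a partition $\nu$ with $\nu_e=0$, put
\[ \theta_j=j+\nu_j/\kappa. \]
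The monotonicity of $\nu$ says that $\theta_{j+1}\le\theta_j+1$. A position $(i,j)$ with $0\le i\le j<e$ is \emph{admissible} if $d$ divides its \emph{length} $j+1-i$ and $\theta_i\le\theta_j+1$. Let $\cC$ be the affine space of matrices $C=(\gamma_{ij})_{0\le i,j<e}$ with ones on the subdiagonal, arbitrary entries in the admissible positions, and zeros elsewhere. The characteristic polynomials $u_j(y)$ of the leading $j\times j$ blocks of $C$ satisfy
\begin{equation}\label{equ:recursion}
u_0=1,\qquad u_{j+1}=yu_j-\sum_{i\le j}\gamma_{ij}u_i .
\end{equation}
Put $\tilde u_j=x^{\kappa j}u_j(y/x^\kappa)\in k[x,y]$ and $J(C)=(x^{\nu_j}\tilde u_j:0\le j\le e)$. The next statement is a graded form of the Hilbert--Burch parametrization; cf.~\cite{CV}.

\begin{lem}\label{lem:hessenberg}
The map $C\mapsto J(C)$ sends $\cC$ onto the set of $\kappa$-graded ideals of type $\nu$. It sends the nilpotent matrices in $\cC$ onto the set of those containing $y^e$. In each case all fibres have $p^i$ elements, where $i$ depends only on $\kappa$, $\nu$, and $e$.
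\end{lem}

\begin{proof}
Let $J$ be $\kappa$-graded. For each $j$, choose a homogeneous $g_j\in J$ of degree $j$ in $y$ whose leading coefficient $x^{\nu_j}$ has the least possible exponent. The $g_j$ form a $k[x]$-basis of $J$, and $\nu_{j+1}\le\nu_j$. Since $yg_j-x^{\nu_j-\nu_{j+1}}g_{j+1}$ lies in the span of $g_0,\dots,g_j$, induction shows that $g_j=x^{\nu_j}\tilde u_j$ with $\tilde u_j$ homogeneous and monic in $y$. So $\nu$ is the type of $J$.

Sequences $\tilde u_0,\dots,\tilde u_e$ of homogeneous polynomials, monic in $y$ of degrees $0,\dots,e$, correspond through~\eqref{equ:recursion} to arrays $(\gamma_{ij})$ supported on lengths divisible by $d$. We have
\[ y\cdot x^{\nu_j}\tilde u_j=x^{\nu_j}\tilde u_{j+1}+\sum_{i\le j}\gamma_{ij}\,x^{\nu_j+\kappa(j+1-i)}\tilde u_i . \]
Hence the $k[x]$-span of the $x^{\nu_j}\tilde u_j$ and of $\tilde u_ek[x,y]$ is an ideal exactly when each non-zero $\gamma_{ij}$ is in an admissible position.

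Given $J$, the polynomial $\tilde u_j$ is determined up to the span of the $x^{\kappa(j-i)}\tilde u_i$ with $i<j$, $d\mid j-i$, and $\theta_i\le\theta_j$. This gives the size of the fibres. Finally, $y^e\in J$ if and only if we may take $\tilde u_e=y^e$, and $u_e=y^e$ means that $C$ is nilpotent.
\end{proof}

\begin{lem}\label{lem:easy}
\begin{enumerate}
\item The number of $\kappa$-graded ideals $J$ with prescribed rows and prescribed $a(J)$ is a Laurent polynomial in $p$.
\item Fix $e_0$. For all but finitely many $\rho$, the following holds for every $\kappa$. The number of $\kappa$-graded ideals that have prescribed type and rows, and that contain $x^{e_0}$ or $y^{e_0}$, is negligible.
\end{enumerate}
\end{lem}

\begin{proof}
(1) After interchanging $x$ and $y$, we must count ideals with prescribed type and prescribed $b_0$. For $J(C)$ we have $b_0=\min\{\kappa\theta_j:u_j(0)\ne0\}$. By~\eqref{equ:recursion}, $u_{j+1}(0)$ is a linear form in the admissible entries of column $j$. Whether this form is zero depends only on the set of $i\le j$ with $u_i(0)\ne0$. So the number of matrices with a prescribed set $\{j:u_j(0)\ne0\}$ is a polynomial in $p$.

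(2) By symmetry we may assume that the ideals contain $y^{e_0}$. Apply Lemma~\ref{lem:hessenberg} with $e=e_0$. In the monomial multiples of the $\tilde u_i$, multiplication by $y^j$ between two graded pieces of $R/J(C)$ is given by a submatrix of $C^j$. So the rows of $J(C)$ are determined by $\kappa$, $\nu$, and the set of vanishing minors of $C,\dots,C^{e_0}$. Prescribing this set partitions the nilpotent $e_0\times e_0$ matrices with ones on the subdiagonal and zeros below it into finitely many varieties. These do not depend on $\kappa$ or $\nu$. Our count is a power of $p$ times a sum of their classes.
\end{proof}

\section{Ideals containing $x^n$ and $y^e$}\label{sec:box}

Let $X(n,e,\ell,a)$ be the variety of ideals $J\supseteq(x^n,y^e)$ with $\dim R/J=\ell$ and $a(J)=a$. It is a locally closed subset of a Grassmannian, defined over $\Z$. For $\rho\in\cR$, let $N=N(\rho)$ be the least $j$ such that $\rho$ occurs in $H^1(\Gamma_j)$.

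\begin{pro}\label{pro:sign}
Let $e_0\ge2000$. For all but finitely many $\rho\in\cR$, we have $N>e_0+1$ and the following statements hold.
\begin{enumerate}
\item If $n\le e_0$ or $e\le e_0$, then $\sigma(X(n,e,\ell,a))=0$.
\item If $\ell\le\bigl(3-\frac5{N-1}\bigr)n$, then $\sigma(X(n,e,\ell,a))\le0$.
\item For all sufficiently large $n$, we have $\sigma(X(n,\,N-1,\,3n+3-6\lfloor n/N\rfloor,\,3))<0$.
\end{enumerate}
\end{pro}

Several counts in the proof range over finite subsets of $\cK$ that depend only on $e_0$. We discard, once and for all, the finitely many $\rho$ for which one of these counts is not negligible. We also discard the exceptions to Lemma~\ref{lem:easy}(2), and the finitely many $\rho$ with $N\le e_0+1$.

\subsection{Reduction to graded ideals}
The torus $\Gm^2$ acts on $X=X(n,e,\ell,a)$ by scaling $x$ and $y$, and its fixed points are the monomial ideals. A one-dimensional subtorus fixes the ideals that are homogeneous for the corresponding weights of $x$ and $y$. If the product of these weights is not positive, then each non-zero homogeneous polynomial is a monomial times a unit of $R$, so only monomial ideals are fixed. Lemma~\ref{lem:local} therefore gives
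\begin{equation}\label{equ:slopes}
\sigma(X)=\sum_{\kappa\in\Q_{>0}}\sigma(X^\kappa),
\end{equation}
where $X^\kappa$ consists of the $\kappa$-graded ideals in $X$. Part~(1) of the proposition now follows from Lemma~\ref{lem:easy}(2). From now on we assume that
\[ e>e_0\qquad\text{and}\qquad\ell\le3n . \]

\subsection{Small slopes}
\begin{lem}\label{lem:small}
If $\kappa e<9n/10$, then $[X^\kappa]$ is negligible.
\end{lem}

\begin{proof}
Fix the rows $(b_j)$, with $\sum b_j=\ell$ and $b_e=0$, and put $s_j=b_j+\kappa j$ for $j<e$. If $j\ge60$, then $b_j\le3n/61$, so $s_j<19n/20$. Moreover, $61\kappa<n/20$. Hence there is $D\in(19n/20,n]$ such that no $s_j$ lies in $(D-\kappa,D]$. Since $s_{j+1}\le s_j+\kappa$, there is $\beta\le60$ with $s_j>D$ for $j<\beta$ and $s_j\le D$ for $j\ge\beta$.

To a $\kappa$-graded ideal $J$ with these rows, attach $J'=(J:y^\beta)$ and $J''=J+(y^\beta)$. Their rows are $(b_j)_{j\ge\beta}$ and $(b_j)_{j<\beta}$, respectively.

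Now let $J'$ and $J''$ be any $\kappa$-graded ideals with these rows. The rows determine the Hilbert functions. Comparing dimensions, we find that $y^\beta J'$ agrees with $(y^\beta)$ in degrees at least $D$, and that $J''$ agrees with $(y^\beta)$ in degrees below $D$. So the pair arises from exactly one $J$, namely the ideal that equals $y^\beta J'$ in degrees below $D$ and $J''$ in the other degrees.

As $n\ge D$, we have $x^n\in J$ if and only if $x^n\in J''$. As $D>\kappa e$ and $y^e\in y^\beta J'$, we have $a(J)=\beta+a(J')$. Thus the number of ideals in $X^\kappa$ with the given rows is a product of two counts. The count of the $J'$ is a Laurent polynomial by Lemma~\ref{lem:easy}(1). The count of the $J''$ is negligible by Lemma~\ref{lem:easy}(2), because $y^{60}\in J''$.
\end{proof}

\subsection{Large slopes}\label{sec:large}
Suppose now that $\kappa e\ge9n/10$. Fix a partition $\nu$ of $\ell$ with $\nu_e=0$, and put $\mu_j=\nu_j/\kappa$. Then $\sum\mu_j\le10e/3$, so $\theta_j\le j+10e/(3j+3)$. This bound is convex in $j$. Evaluating it at the endpoints gives
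\begin{equation}\label{equ:middle}
\theta_j\le e-4\qquad(3\le j\le e-8).
\end{equation}
Let $\Theta$ be the largest of $e,e-1,e-2,e-3$ such that $(\Theta-1,\Theta]$ contains none of $\theta_0,\theta_1,\theta_2$. As $\theta_{i+1}\le\theta_i+1$, the indices $i\le2$ with $\theta_i>\Theta$ form an initial segment $\{0,\dots,r-1\}$, where $0\le r\le3$. Together with~\eqref{equ:middle}, this gives
\begin{equation}\label{equ:gap}
\theta_j+1\le\Theta<\theta_i\qquad(0\le i<r\le j\le e-8).
\end{equation}
The first inequality in~\eqref{equ:gap} also holds when $r=0$. For $i<r$ we have $\mu_i>e-5$. Hence $r(e-5)+(e-14)\mu_{e-12}\le10e/3$, and so
\begin{equation}\label{equ:columns}
\mu_j<\tfrac72-r\qquad(j\ge e-12).
\end{equation}

For $C\in\cC$, let $C'$ be the leading $r\times r$ block and $C''$ the trailing $6\times6$ block. Put $f=u_r$ and $B=k[y]/(f)$. Let $w_m$ be the characteristic polynomial of the trailing $m\times m$ block of $C$, with $w_0=1$. Define the subspace
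\[ S=\spn{\,u_iw_m:\ i<r,\ 0\le m\le6,\ (i,e-1-m)\text{ is admissible}\,}_k\subseteq B . \]
It depends only on $C'$ and $C''$. Let $\sigma_\nu$ be the value of $\sigma$ on the number of $\kappa$-graded ideals of type $\nu$ that contain $y^e$.

\begin{lem}\label{lem:corner}
We have $\sigma_\nu=\sigma(\{(C',C''):y^e\in S\})$. If $r<2d$, then $\sigma_\nu=0$.
\end{lem}

\begin{proof}
We count the nilpotent matrices in $\cC$. A permutation contributing to $\det(y-C)$ is a product of cycles on intervals of indices. Separate the terms according to the interval, if any, that contains both $r-1$ and $r$. By~\eqref{equ:gap} such an interval ends at an index $j\ge e-7$, so
\begin{equation}\label{equ:expansion}
u_e=fw_{e-r}-v,\qquad\text{where}\quad v=\sum_{i<r}\sum_{m=0}^6\gamma_{i,e-1-m}\,u_iw_m .
\end{equation}

For every multiple $m\le e-r$ of $d$, choose an admissible position $(i,j)$ of length $m$ with $r\le i\le e-8$, as follows.
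\begin{itemize}
\item If $m\ge8$, take $j=e-1$. This position is admissible because $\theta_i\le e$.
\item If $4\le m\le7$, take $i=e-8$. Admissibility means that $\mu_i-\mu_j\le m$, which holds by~\eqref{equ:columns}.
\item If $m\le3$, take $i\in\{e-12,e-10\}$ with $\mu_i-\mu_{i+2}<2$. Such an $i$ exists by~\eqref{equ:columns}.
\end{itemize}
Neither $f$ nor $v$ involves the chosen entries. The coefficient of $y^{e-r-m}$ in $w_{e-r}$ is minus the sum of the entries of length $m$ in the trailing block, plus a polynomial in the entries of smaller length. So, once all other entries are fixed, the chosen entries correspond bijectively to the monic polynomials $w_{e-r}$ of degree $e-r$ in $y^{e-r}k[y^{-d}]$.

By~\eqref{equ:expansion}, the matrix $C$ is nilpotent if and only if $fw_{e-r}=y^e+v$. We have $f\in y^rk[y^{-d}]$, $v\in y^ek[y^{-d}]$, and $\deg v<e$. Hence exactly one value of the chosen entries makes $C$ nilpotent if $f$ divides $y^e+v$, and no value does otherwise.

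The class of $v$ in $B$ depends linearly on the entries $\gamma_{i,e-1-m}$, and its range is $S$. The number of nilpotent matrices is therefore a sum, over the possible values of $\dim S$, of a power of $p$ times the number of pairs $(C',C'')$ with $y^e\in S$ and the given value of $\dim S$. Each of these sets of pairs is stable under the action $\gamma_{ij}\mapsto\tau^{j+1-i}\gamma_{ij}$ of $\Gm$, which has at most one fixed point on it. The first claim follows from Lemmas~\ref{lem:hessenberg} and~\ref{lem:local}.

If $r<2d$, then $f=y^r$, or else $d\le3$ and $f=y^r-\gamma y^{r-d}$. In both cases the subspace $\spn{y^e}\subseteq B$ depends only on $f$ and on $e$ modulo $6$. There are finitely many patterns of admissible positions among the boundedly many entries that define $f$ and $S$. So the count ranges over a finite set, and it is negligible by our convention.
\end{proof}

\subsection{Restatement in terms of flags}
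It remains to treat the case where $d=1$ and $r\in\{2,3\}$. Let $t_1\le\dots\le t_r$ be the numbers $\theta_0,\dots,\theta_{r-1}$ in increasing order. Define the \emph{cluster} of $\nu$ to be the set of partitions obtained by permuting $\theta_0,\dots,\theta_{r-1}$ subject to $\theta_{i+1}\le\theta_i+1$, while keeping the other $\theta_j$ fixed. These are partitions because $\kappa\in\Z$ and~\eqref{equ:gap} holds. They all have the same $\ell$, $a$, $\Theta$, and $r$. Let $\Sigma$ be the sum of the $\sigma_\nu$ over the members of the cluster with $\nu_0\le n$. Then $\sigma(X^\kappa)$ is the sum of the numbers $\Sigma$ over the clusters with the given $\ell$ and $a$.

A matrix $C'$ defines a filtration
\[ F(\theta)=\spn{u_i:i<r,\ \theta_i\le\theta}\subseteq B\qquad(\theta\in\mathbb R). \]
Its jumps, with multiplicity, are $t_1,\dots,t_r$, and it satisfies
\begin{equation}\label{equ:hess}
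yF(\theta)\subseteq F(\theta+1)\qquad\text{for all }\theta .
\end{equation}
Conversely, consider a monic $f$ of degree $r$ and a filtration of $k[y]/(f)$ with these jumps. The filtration has an adapted basis of monic polynomials $u_0,\dots,u_{r-1}$ of degrees $0,\dots,r-1$. The arrangement $(\theta_i)$ is unique, and the number of such bases is a power of $p$ determined by the arrangement. By~\eqref{equ:recursion}, condition~\eqref{equ:hess} holds exactly when $\theta_{i+1}\le\theta_i+1$ for $i<r-1$ and the non-zero entries $\gamma_{ij}$ are admissible.

The inequality $\nu_0\le n$ says that $1\in F(n/\kappa)$. Put $\eta_m=\theta_{e-1-m}+1=e-m+\mu_{e-1-m}$. Lemma~\ref{lem:corner} now gives
\begin{equation}\label{equ:flags}
\Sigma=\sigma\bigl(\{(f,F,C''):\text{\eqref{equ:hess} holds},\ 1\in F(n/\kappa),\ y^e\in S\}\bigr),
\end{equation}
where $S=\sum_{m=0}^6w_mF(\eta_m)$.

The elements $y^e$ and $y^3$ generate the same ideal of the finite ring $B$, so they differ by a unit. Hence we may replace $y^e$ by $y^3$ in either of the following situations:
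\begin{enumerate}
\item[(i)] $S$ is an ideal of $B$;
\item[(ii)] the set of filtrations being counted is stable under multiplication by $B^\times$.
\end{enumerate}
The resulting counts do not involve $e$. They depend only on the pattern of $C''$ and on the order relations among the $t_i$, the $t_i+1$, the $\eta_m$, and $n/\kappa$. So they range over a finite set and are negligible.

In particular, $\Sigma=0$ if $F(n/\kappa)=B$ or $F(\eta_0)=B$. As $\eta_0\ge e$, we may assume that
\begin{equation}\label{equ:top}
\kappa t_r>n\qquad\text{and}\qquad t_r>e .
\end{equation}
Let $Z_r$ be the variety of monic $f$ of degree $r$ that divide $y^e-\beta$ for some constant $\beta$. It is $\Gm$-stable and has dimension at most one, so $[Z_r]$ is negligible.

\begin{lem}\label{lem:two}
If $r=2$, then $\Sigma=0$.
\end{lem}

\begin{proof}
Here $F(n/\kappa)=\spn1$, so each $F(\theta)$ is $0$, $\spn1$, or $B$. By~\eqref{equ:columns}, we have $\eta_{m'}<\eta_m$ whenever $m'\ge m+2$. There are three cases.
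\begin{itemize}
\item If $F(\eta_0)=0$, then $S$ is $0$, $w_1B$, or $\spn{w_1}$.
\item If $F(\eta_0)=\spn1$ and $F(\eta_1)=0$, then $S$ is $\spn1$ or $\spn{1,w_2}$.
\item Otherwise $S=B$.
\end{itemize}
The diagonal entries of $C''$ are always admissible, so the second-highest coefficients of $w_1$ and $w_2$ are uniformly distributed. Up to powers of $p$, the counts for $S=\spn{w_1}$, $\spn1$, and $\spn{1,w_2}$ are therefore
\[ p^2+p-[Z_2],\qquad[Z_2],\qquad p^3-p^2+[Z_2], \]
respectively. These are negligible. In the remaining cases $S$ is an ideal.
\end{proof}

\begin{lem}\label{lem:three}
Let $r=3$. Then $\Sigma$ is an integral linear combination of $\sigma(Y_e)$ and $\sigma(Y_{e+1})$. If $\ell\le(3-5/e)n$, then $\Sigma$ is $0$ or $\sigma(Y_{e+1})$. For any $\ell\le 3n$, we have $\Sigma=\sigma(Y_{e+1})$ when
\begin{equation}\label{equ:good}
\kappa t_2\le n<\kappa t_3,\qquad t_3-1\le t_2\le t_1+1<t_3,\qquad\eta_1<t_1\le\eta_0<t_2 .
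\end{equation}
\end{lem}

\begin{proof}
By~\eqref{equ:columns}, the sequence $\eta_m$ is decreasing. So $S=\sum_my^mF(\eta_m)$, which does not depend on $C''$. We may assume~\eqref{equ:top}, and that the set in~\eqref{equ:flags} is non-empty. Then $\delta=\dim F(n/\kappa)$ is $1$ or $2$.

If two of the $t_i$ coincide, we refine $F$ to a full flag in all $p+1$ ways, which doubles $\sigma$. Thus we count flags $F_1\subset F_2\subset B$ with $1\in F_\delta$. Since $1\in F_2$, the plane $F_2$ is not an ideal, and $F_2+yF_2=B$. In particular, \eqref{equ:hess} forces $t_3\le t_2+1$.

We divide the flags into three kinds:
\[ \text{(a)}\ \ yF_1\subseteq F_1,\qquad\text{(b)}\ \ F_1+yF_1=F_2,\qquad\text{(c)}\ \ yF_1\not\subseteq F_2 . \]
Condition~\eqref{equ:hess} allows only (a) if $t_2>t_1+1$. It allows (a) and (b) if $t_2\le t_1+1<t_3$, and it allows all flags if $t_3\le t_1+1$.

\emph{The subspace $S$.} Put $d_m=\dim F(\eta_m)$, so that $d_0\ge d_1\ge\cdots$.
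\begin{itemize}
\item If $d_0\in\{0,3\}$ or $d_1=2$, then $S$ is $0$ or $B$.
\item If $d_0=1$, then $S$ is $F_1$ when $d_1=0$. It is $F_1+yF_1$ when $d_1=1$ and $d_2=0$, and it is the ideal $F_1B$ when $d_2=1$.
\item If $(d_0,d_1)=(2,0)$, then $S=F_2$.
\item If $(d_0,d_1)=(2,1)$, then $S=F_2$ for kind (a) and $S=B$ for kind (c). For kind (b), we have $S=F_2$ when $d_2=0$ and $S=B$ otherwise.
\end{itemize}
So, on the flags of any one kind, either $S$ is always an ideal, or it is always given by the same one of the expressions $F_1$, $F_2$, $F_1+yF_1$. The first possibility is negligible by (i).

\emph{Flags of kind \textup{(a)}.} These occur only for $\delta=2$. They correspond to factorizations $f=(y-\beta)g$, with $F_1=\spn g$ and $F_2=\spn{1,g}$. Here $F_1=F_1+yF_1$ is an ideal, and the count for $S=F_2$ is $p[Z_2]$. So kind (a) is always negligible.

\emph{The other flags.} We claim that $\sigma$ takes the following values on the number of pairs $(f,F)$ with $y^e\in S$. The values for kind (c) then follow by subtraction.
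\[
\begin{array}{l|ccc}
 & S=F_1 & S=F_2 & S=F_1+yF_1\\ \hline
\delta=1,\ \text{kind (b)} & 0&\sigma(Y_e)&\sigma(Y_e)\\
\delta=1,\ \text{all flags} & 0&0&2\sigma(Y_e)\\
\delta=2,\ \text{kind (b)} & \sigma(Y_{e+1})&0&0\\
\delta=2,\ \text{all flags} & 0&0&\sigma(Y_e)
\end{array}
\]
Note first that the number of pairs $(f,F_2)$ with $1,y^e\in F_2$ is $p^3+p[Z_3]$, which is negligible.

Let $\delta=1$, so that $F_1=\spn1$ and $F_1+yF_1=\spn{1,y}$. The counts in the first row are $[Z_3]$, $[Y_e]$, and $[Y_e]$. Those in the second row are $(p+1)[Z_3]$, $p^3+p[Z_3]$, and $(p+1)[Y_e]$.

Let $\delta=2$ and $S=F_2$. A plane $F_2$ contains $p+1$ lines. Exactly one of them satisfies $yF_1\subseteq F_2$, because $F_2$ is not an ideal. So the counts for all flags, and for kinds (a) and (b) together, are both multiples of $p^3+p[Z_3]$. This gives the second column for $\delta=2$. It also gives the last entry of the third row, since $F_1+yF_1=F_2$ for kind (b).

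Let $\delta=2$ and $S=F_1+yF_1$, and consider all flags. A line $F_1$ determines $F_2$ unless $F_1=\spn1$, in which case there are $p+1$ choices. So the count is $p[Y_e]$ plus the number of pairs $(f,F_1)$ with $y^e\in F_1+yF_1$. The latter is negligible by (ii).

Let $\delta=2$ and $S=F_1$. The polynomial $f=y^3$ contributes a count that is independent of $e$. For every other $f$ we have $F_1=\spn{y^e}$, so the count over all flags is negligible by the first observation. A flag of kind (b) exists exactly when $1\in\spn{y^e,y^{e+1}}$, and it is then unique. This condition says that $f(0)\ne0$ and $y^{-(e+1)}\in\spn{1,y^{-1}}$. Replacing the roots of $f$ by their inverses identifies this locus with $\{f\in Y_{e+1}:f(0)\ne0\}$. Its complement in $Y_{e+1}$ is $\Gm$-stable of dimension at most one, and hence negligible.

This establishes the table, and with it the first claim of the lemma.

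\emph{The colength.} Suppose that $\Sigma\ne0$. Then $t_2\le t_1+1$, since kind (a) is negligible. We have
\[ \ell\ge\nu_0+\nu_1+\nu_2=\kappa(t_1+t_2+t_3-3). \]
If $t_3\le t_1+1$, then~\eqref{equ:top} gives
\[ \ell\ge\kappa t_3(3-5/t_3)>(3-5/e)n . \]
If $\delta=1$, then $\kappa t_2>n$ and $t_2\ge t_3-1>e-1$, so
\[ \ell\ge\kappa t_2(3-4/t_2)>\bigl(3-\tfrac4{e-1}\bigr)n\ge(3-5/e)n . \]
In the only remaining case, $\delta=2$ and $t_3-1\le t_2\le t_1+1<t_3$. The $t_i$ are then distinct, and only kinds (a) and (b) are allowed. By the third row of the table, $\Sigma=\sigma(Y_{e+1})$ if $(d_0,d_1)=(1,0)$, and $\Sigma=0$ otherwise. The conditions for the first alternative are exactly~\eqref{equ:good}.
\end{proof}

\subsection{Proof of Proposition~\ref{pro:sign}}
Part~(1) was proved above. For part~(2), we may assume that $e>e_0$. By~\eqref{equ:slopes} and Lemmas~\ref{lem:small}, \ref{lem:corner}, and~\ref{lem:two}, the value $\sigma(X)$ is the sum of the numbers $\Sigma$ attached to clusters with $r=3$. Recall from Lemma~\ref{lem:curves} that $\sigma(Y_j)\le0$ for all $j$, that $\sigma(Y_j)=0$ for $j<N$, and that $\sigma(Y_N)<0$.

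If $e\le N-2$, then every $\Sigma$ vanishes by Lemma~\ref{lem:three}. If $e\ge N-1$, then $\ell\le(3-5/e)n$, and the same lemma shows that every $\Sigma$ is at most zero. This proves part~(2).

For part~(3), let $n\ge N^2$, and put $e=N-1$, $\kappa=\lfloor n/N\rfloor$, and $\ell=3n+3-6\kappa$. Since $6/N>5/(N-1)$, the bound in part~(2) holds for large $n$. It is therefore enough to find one cluster with $\Sigma<0$.

Take the cluster with $\nu_j=0$ for $j\ge3$ and
\[ t_3=(n+1)/\kappa,\qquad t_2=t_3-1,\qquad t_1=t_3-2 . \]
It has colength $\ell$ and $a=3$. As $\kappa\ge N$, we have $N<t_3\le N+1$, so $e-1<t_1\le e$ and $\kappa e\ge9n/10$. In the notation of Section~\ref{sec:large}, we have $\Theta=e-1$, $r=3$, and $\eta_m=e-m$. So~\eqref{equ:good} holds, and $\Sigma=\sigma(Y_N)<0$. \qed

\begin{rem}
Summing over $a$ and applying Lemma~\ref{lem:criterion}, we see that for suitable $n$, $e$, and $\ell$, the number of ideals of colength $\ell$ in $\F_p[x,y]/(x^n,y^e)$ is not polynomial on residue classes. The generic ideals of the cluster used above have the form $(\tilde u_3,y^e)$. Such an ideal contains $x^n$ precisely when $1\in\spn{y^e,y^{e+1}}$ modulo $f$. The example in Remark~\ref{rem:curves} is the case $\kappa=1$, $n=8$, $e=7$.
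\end{rem}

\section{Ideal zeta functions of the amalgams}\label{sec:proof}

\subsection{Rewriting the zeta function}
For any Lie ring $L$ and almost all primes $p$, the $\Z_p$-algebra $L\otimes\Z_p$ and the $\F_p[[y]]$-algebra $L\otimes\F_p[[y]]$ have the same ideal zeta function; see~\cite[Theorem~5.4]{dS00} and~\cite[\S1.1]{Voll}. So we may work over $A=k[[y]]$. Then $L_\lambda\otimes A=Az\oplus V$, where now $V=\bigoplus_{i=1}^mR/(x^{\lambda_i})$.

Let $Q_\lambda(e,\ell)$ be the projective variety of $R$-submodules of $V$ that have colength $\ell$ and contain $xy^eV$. We write $Q_c$ for $Q_{(c)}$.

\begin{lem}\label{lem:rewrite}
For almost all $p$, we have
\[ a^\triangleleft_{p^h}(L_\lambda)=\sum_{e+\ell=h}\ \sum_{U\in Q_\lambda(e,\ell)(\F_p)}|V/(U+xV)| . \]
Moreover,
\[ [Q_c(e,\ell)]=\sum_{\ell'+a\le\ell}p^a\,[X(c-1,e,\ell',a)] . \]
\end{lem}

\begin{proof}
An $A$-submodule of finite index in $Az\oplus V$ has the form $U+A(y^ez+v)$, where $e\ge0$, the submodule $U\le V$, and the class $v\in V/U$ are uniquely determined. Its index is $p^e|V/U|$. It is an ideal if and only if $xU\subseteq U$, $xy^eV\subseteq U$, and $xv\in U$. The kernel and the cokernel of $x$ on $V/U$ have the same order. This gives the first formula.

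The points of $Q_c(e,\ell)$ are the ideals $I$ of colength $\ell$ in $R$ for which $J=(I:x)$ contains $(x^{c-1},y^e)$. Fix such a $J$, of colength $\ell'$, and put $a=a(J)$. Then $I=xJ+A(y^{\ell-\ell'}+xg)$ for a unique $g\in R/J$. This submodule is an ideal if and only if $y^{\ell-\ell'}+xg\in J$. There are $p^a$ solutions $g$ if $\ell-\ell'\ge a$, and none otherwise.
\end{proof}

\begin{lem}\label{lem:leibniz}
Let $\epsilon_c(e,\ell)$ be the number of monomial ideals in $Q_c(e,\ell)$. Then
\[ \sigma(Q_\lambda(e,\ell))=\sum_{\ell_1+\dots+\ell_m=\ell}\ \sum_{i=1}^m\sigma(Q_{\lambda_i}(e,\ell_i))\prod_{j\ne i}\epsilon_{\lambda_j}(e,\ell_j). \]
\end{lem}

\begin{proof}
The torus $T=\Gm^2\times\Gm^m$ acts on $V$ by scaling $x$, $y$, and the summands. The monomials of the summands have distinct weights, so $T$ has finitely many fixed points on $Q_\lambda(e,\ell)$.

Let $T'$ be a subtorus of codimension one that does not contain $\Gm^m$. Each weight space of $T'$ is spanned by one monomial, or by two monomials from different summands. A $T'$-fixed submodule meets each weight space in a coordinate subspace, or in a line whose slope lies in $\Gm$. Fix the coordinate subspaces, and the set of weight spaces in which a slope occurs. Multiplication by $x$ or $y$ sends a monomial to zero or to a monomial of the same summand. So each condition defining $Q_\lambda(e,\ell)$ is vacuous, is impossible, or equates two slopes. Hence $[Q_\lambda(e,\ell)^{T'}]$ is a polynomial in $p$.

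By Lemma~\ref{lem:local}, we may therefore replace $Q_\lambda(e,\ell)$ by its $\Gm^m$-fixed locus. This is the disjoint union of the products $\prod_iQ_{\lambda_i}(e,\ell_i)$. By the same lemma, the $i$-th factor has class $\epsilon_{\lambda_i}(e,\ell_i)+(p-1)F_i$ with $F_i\in\cK$. Expanding the product modulo $(p-1)^2\cK$ gives the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:amalgam}}
Put $e_0=\max\{b,2000\}$. Since $\cR$ is infinite, we may choose $\rho\in\cR$ that satisfies Proposition~\ref{pro:sign} and for which $[V_1],\dots,[V_r]$ are negligible. Let $N=N(\rho)$. Choose $c_0$ so large that, for all $n\ge c_0-1$, part~(3) of the proposition holds and
\[ h(n):=3n-6\lfloor n/N\rfloor+N+5\le\Bigl(3-\frac5{N-1}\Bigr)n . \]
This is possible because $6/N>5/(N-1)$.

Let $\lambda$ and $c\geq c_0$ be as in the theorem, and put $n=c-1$ and $h=h(n)$. Then $h<3c$. By Lemma~\ref{lem:rewrite}, the function $F(p)=a^\triangleleft_{p^h}(L_\lambda)$ lies in $\cK$. The weights $|V/(U+xV)|$ are powers of $p$ that are constant on $T$-stable strata. So Lemma~\ref{lem:local} gives
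\[ \sigma(F)=\sum_{e+\ell=h}\sigma(Q_\lambda(e,\ell)). \]
By Lemmas~\ref{lem:leibniz} and~\ref{lem:rewrite}, this is a linear combination, with non-negative integer coefficients, of the numbers
\[ \sigma(X(\lambda_i-1,e,\ell',a))\qquad\text{with }\ell'\le h . \]

If $\lambda_i\le b$, then these numbers vanish by Proposition~\ref{pro:sign}(1). If $\lambda_i>b$, then $\lambda_i-1\ge n$, and they are at most zero by Proposition~\ref{pro:sign}(2).

Now take $i$ with $\lambda_i=c$, and let $e=N-1$, $\ell'=3n+3-6\lfloor n/N\rfloor$, and $a=3$. Then $e+\ell'+a=h$. The corresponding number occurs with a positive coefficient, as we see by taking $\ell_i=\ell'+3$ and $\ell_j=0$ for $j\ne i$ in Lemma~\ref{lem:leibniz}. It is negative by Proposition~\ref{pro:sign}(3).

Thus $\sigma(F)<0$. In particular $F$ is not negligible, and the theorem follows from Lemma~\ref{lem:criterion}. \qed

\end{document}
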